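\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathsf{K}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Sh}{\mathsf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathtt{b}}
\newcommand{\ww}{\mathtt{w}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\oIm}{Im}
\DeclareMathOperator{\oRe}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Layered Two-Periodic Aztec Diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Aztec diamond weights that are two-periodic vertically and may change arbitrarily from one column to the next. Shea's split and $t$-split two-periodic models are the case of a single interface. We write the inverse Kasteleyn matrix as a double contour integral built from two Weyl functions. For all uniformly bounded weights of this type we determine the limit shape and the local limits at every interior point, including interfaces and arctic curves. A local limit is fixed by the nearby weights and one complex number, unless that number is a bound state of the weights, in which case it is a mixture of two measures. In particular, we obtain the limit shape of the $t$-split model on both sides of its interface.
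\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Aztec Diamond and Non-Periodic Weights}
A dimer model gives each perfect matching of a weighted graph a probability proportional to the product of its edge weights. A standard example is the Aztec diamond \cite{EKLP}. With uniform weights it has four frozen corners, separated from a rough interior by the arctic circle \cite{JPS}. Periodic weights allow a third phase, called smooth \cite{KOS}. This phase already appears for two-periodic weights, which were analyzed in \cite{CY,CJ,DK,BD}. Longer periods were treated in \cite{Ber,BB}.

Shea \cite{S25} broke the periodicity by placing different two-periodic weightings on the two halves of the diamond. She computed the correlation kernel and its local asymptotics away from the interface and the arctic curves. In \cite{S26} she computed the kernel for an off-center interface, the \emph{$t$-split model}, and showed that the larger side has the usual two-periodic limit shape. For the smaller side she conjectured a description by the critical points of a saddle function. She proved the limit shape there in the degenerate case where the parameter of the larger side is $0$.

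Here we drop horizontal periodicity altogether: every column has two free parameters. Theorem \ref{thm:kernel} gives the inverse Kasteleyn matrix. Theorem \ref{thm:local}, our main result, finds all local limits in the interior of the diamond, assuming only that the weights are bounded above and below. Theorem \ref{thm:shape} gives the limit shape. Corollary \ref{cor:steps} makes these results explicit for any number of interfaces, and so determines the part of the $t$-split limit shape left open in \cite{S26}. We do not treat rates of convergence, edge scaling limits or height fluctuations.

For horizontally periodic weights, Theorem \ref{thm:kernel} is a Kasteleyn version of Berggren's formula \cite[Theorem 1.1]{Ber}. Boutillier and de Tili\`ere \cite{BdT} invert the Kasteleyn matrix for arbitrary weights, using theta functions of a Riemann surface adapted to the weights. The advantage of our formula is that it can be estimated uniformly in the weights. Other non-periodic Aztec diamonds and domino tilings have been analyzed through symmetric functions \cite{ABPW,BPZ}, and layered random weights on the square grid appear in \cite{MT}.

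We borrow Weyl functions from the theory of Jacobi operators \cite{Tes} and the saddle point method from \cite{OR}. Our saddle function has the form met for Gelfand--Tsetlin patterns \cite{Pet}, and one of our contours is an analogue of Biane's curve \cite{Bia}. When the saddle point is real it may be degenerate and may lie on an irregular spectrum. We then make only crude estimates, and identify the limit from the fact that it must define a probability measure.

\subsection{The Layered Aztec Diamond}
We use the coordinates of \cite{S25}. Let $n=2N$. The black vertices are $(2j,2l+1)$ with $0\le j\le n$, $0\le l<n$. The white vertices are $(2k+1,2l)$ with $0\le k<n$, $0\le l\le n$. Diagonal neighbors are joined by an edge. We call $j$ and $k$ the \emph{column} of the vertex.

An \emph{environment} is a sequence $\omega=(a_k,b_k)_{k\in\mathbb Z}$ of pairs of positive numbers. The edges from the white vertex $(2k+1,2l)$ to its northwest and northeast neighbors have weights $a_k^{(-1)^l}$ and $b_k^{(-1)^l}$. Its other two edges have weight $1$. Only $0\le k<n$ affects the diamond, and the remaining parameters may be chosen freely. For a function $\eps$ on $[0,1]$, an important special case is
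\begin{equation}\label{eq:profile}
a_k=b_k=\eps(k/n)^2\quad(k\text{ even}),\qquad a_k=b_k=1\quad(k\text{ odd}).
\end{equation}
A constant $\eps$ gives the two-periodic model. Taking $\eps=\alpha$ on $[0,t)$ and $\eps=\beta$ on $[t,1]$ gives the $t$-split model, and $t=1/2$ is the split model.

Reflection in the vertical axis replaces $(a_k,b_k)$ by $(b_{n-1-k},a_{n-1-k})$. We therefore state the asymptotic results for the right half, $j\ge N$.

\subsection{The Kasteleyn Matrix}
Let $\K(\ww,\bb)$ be the weight of the edge $\ww\bb$, with a minus sign unless $\bb$ is northeast of $\ww$. Every face has three minus signs, so $\K$ is a Kasteleyn matrix. By \cite{Ken}, distinct edges $e_p=\ww_p\bb_p$ satisfy
\begin{equation}\label{eq:kenyon}
\mathbb P(e_1,\dots,e_r\text{ are dimers})=\prod_{p}\K(\ww_p,\bb_p)\cdot\det\big[\K^{-1}(\bb_p,\ww_q)\big]_{p,q=1}^r .
\end{equation}
Thus $\K^{-1}$ serves as a correlation kernel for all edges.

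The \emph{black cell} $(j,\xi)$ is the ordered pair $(2j,4\xi+1)$, $(2j,4\xi+3)$. The \emph{white cell} $(k,\eta)$ is the ordered pair $(2k+1,4\eta)$, $(2k+1,4\eta+2)$. We write $\K^{-1}(j,\xi;k,\eta)$ for the corresponding $2\times2$ block. For $\eta=N$ only its first column is meaningful.

Encode a function on a column by the vector $\sum_\xi z^\xi f(\text{cell }\xi)$. Then $\K$ acts by
\begin{equation}\label{eq:Kaction}
(\K f)_k=B_kf_{k+1}-A_kf_k,\qquad
A_k=\begin{pmatrix}a_k&z\\1&a_k^{-1}\end{pmatrix},\quad
B_k=\begin{pmatrix}b_k&-z\\-1&b_k^{-1}\end{pmatrix}.
\end{equation}
Both matrices have determinant $1-z$.

\section{Summary of Results}

\subsection{An Integral Formula for the Kernel}
Define
\begin{equation}\label{eq:M}
M_k=B_k^{-1}A_k=\frac1{1-z}\begin{pmatrix}z+a_k/b_k&z(a_k^{-1}+b_k^{-1})\\a_k+b_k&z+b_k/a_k\end{pmatrix}.
\end{equation}
Put $T_{j,k}=M_{j-1}\cdots M_k$ for $j\ge k$, and $T_{k,j}=T_{j,k}^{-1}$. Also put $D_{j,k}=T_{j,k}A_k^{-1}=T_{j,k+1}B_k^{-1}$. Let $\mathcal D=\mathbb C\setminus(-\infty,0]$ and $\Lambda_c(m)=(cm+z)/(m+c^{-1})$. The \emph{Weyl functions} are the continued fractions
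\begin{equation}\label{eq:weyl}
m_j^-=\lim_{p\to\infty}\Lambda_{1/b_{j-1}}\Lambda_{a_{j-1}}\cdots\Lambda_{1/b_{j-p}}\Lambda_{a_{j-p}}(1),\qquad
m_j^+=\lim_{p\to\infty}\Lambda_{1/a_j}\Lambda_{b_j}\cdots\Lambda_{1/a_{j+p}}\Lambda_{b_{j+p}}(1).
\end{equation}
They converge for $z\in\mathcal D$ by Lemma \ref{lem:weyl}. Finally, set
\[
\Pi_j=\frac1{m_j^-+m_j^+}\begin{pmatrix}m_j^-&m_j^-m_j^+\\1&m_j^+\end{pmatrix},\qquad
G_{j,k}=(\one_{j>k}I-\Pi_j)D_{j,k}.
\]

\begin{theorem}\label{thm:kernel}
For every environment and all cells of the diamond,
\begin{multline}\label{eq:kernel}
\K^{-1}(j,\xi;k,\eta)=\frac{\one_{j>k}}{2\pi\ii}\oint_{\gamma_{0,1}}z^{\eta-\xi}D_{j,k}(z)\frac{dz}z\\
-\frac1{(2\pi\ii)^2}\oint_{\gamma_1}dw\oint_{\gamma_{0,1}}\frac{dz}{z(z-w)}\,\frac{w^\eta(1-z)^N}{z^\xi(1-w)^N}\,T_{j,N}(z)\,\Pi_N(w)\,D_{N,k}(w).
\end{multline}
Here $\gamma_1\subset\mathcal D$ encircles $1$, the contour $\gamma_{0,1}$ encircles $0$ and $\gamma_1$, and both are positively oriented.
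\end{theorem}

\subsection{Comparison to the Split Model}
For the two-periodic environment with parameter $\eps$, the vectors $(m_0^-,1)^T$ and $(-m_0^+,1)^T$ are eigenvectors of $M_1M_0$. So $m_0^-$ and $-m_0^+$ are the roots of
\begin{equation}\label{eq:quadratic}
(1+z)(m^2-z)+(\eps^{-2}-1)z(2m-1-z)=0 .
\end{equation}
With principal square roots this gives
\begin{equation}\label{eq:mper}
m_0^\pm=\frac{\varrho_\eps\pm(\eps^{-2}-1)z}{1+z},\qquad \varrho_\eps=\eps^{-1}\sqrt z\sqrt{z+\eps^2}\sqrt{z+\eps^{-2}} .
\end{equation}
The eigenvalues are $r_\eps^{\pm1}$, where
\[
r_\eps(z)=\frac{(1+z)^2+2z(\eps^2+\eps^{-2})+2(1+\eps^2)\varrho_\eps}{(1-z)^2}
\]
is the function $r_{\eps,1}$ of \cite{S25}. Write $P_\eps$ for $\Pi_0$ in this environment. In the split model $\Pi_N$ has the range of $P_\alpha$ and the kernel of $P_\beta$, so $\Pi_N=P_\alpha P_\beta/\tr(P_\alpha P_\beta)$. By \eqref{eq:mper} this trace is $\frac12+g_{\alpha,\beta}$ in the notation of \cite{S25}. This accounts for the factor $2/(1+2g_{\alpha,\beta})$ in \cite[Theorem 2.1]{S25}.

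\subsection{Local Behavior}
From now on the environment may depend on $N$. We assume that all $a_k,b_k$ lie in $[\kappa,\kappa^{-1}]$ for a fixed $\kappa>0$.

For $N\le j<2N$ and $0<\xi<N$, let $p_j(z)=(1-z)^{j-N}[T_{j,N}(z)]_{22}$ and
\begin{equation}\label{eq:u}
u(\rho,\theta)=\log\big|(1-z)^{2N-j}p_j(z)\big|-\xi\rho,\qquad z=e^{\rho+\ii\theta}.
\end{equation}
By Lemma \ref{lem:saddle}, the problem $\min_{\rho\in\mathbb R}\max_{0\le\theta\le\pi}u$ has a unique solution $(\rho_0,\theta_0)$. We call $\zeta_N(j,\xi)=e^{\rho_0+\ii\theta_0}$ the \emph{saddle point} of the cell.

Next we define the limiting kernels. For $\zeta=re^{\ii\theta}\ne1$ with $r>0$ and $0\le\theta<\pi$, write $z=re^{\ii\varphi}$ and set
\begin{equation}\label{eq:limitkernel}
\K^{-1}_{\omega,\zeta}(j,\xi;k,\eta)=\frac1{2\pi}\int_{|\varphi|<\theta}z^{\eta-\xi}G_{j,k}(z)\,d\varphi+\frac{\one_{j>k}}{2\pi}\int_{\theta<|\varphi|\le\pi}z^{\eta-\xi}D_{j,k}(z)\,d\varphi .
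\end{equation}
For $\zeta<0$ take the limit $\theta\uparrow\pi$ at fixed $r$, and also put
\[
\mathcal R_j=\lim_{s\downarrow0}\ii s\,\Pi_j(\zeta+\ii s),\qquad
\R_{\omega,\zeta}(j,\xi;k,\eta)=-\zeta^{\eta-\xi-1}\mathcal R_jD_{j,k}(\zeta).
\]
These limits exist by Lemma \ref{lem:real}. For all other $\zeta$ put $\mathcal R_j=0$ and $\R_{\omega,\zeta}=0$. We call $\zeta$ a \emph{bound state} of $\omega$ if $\mathcal R_0\neq0$. An environment has at most countably many.

\begin{theorem}\label{thm:local}
Fix $\delta>0$, and let $N\le j_N\le(2-\delta)N$ and $\delta N\le\xi_N\le(1-\delta)N$. Suppose that the environments shifted by $j_N$ converge pointwise to $\omega$, and that $\zeta_N(j_N,\xi_N)\to\zeta$. Put
\[
X_N(j,\xi;k,\eta)=\K^{-1}(j_N+j,\xi_N+\xi;j_N+k,\xi_N+\eta).
\]
\begin{enumerate}[label=(\roman*)]
\item If $\zeta$ is not a bound state of $\omega$, then $X_N\to\K^{-1}_{\omega,\zeta}$ pointwise.
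\item If $\zeta$ is a bound state, then each entry of $X_N$ is bounded, and every subsequential limit equals $\K^{-1}_{\omega,\zeta}+\tau\R_{\omega,\zeta}$ for some $\tau\in[-\frac12,\frac12]$.
\end{enumerate}
\end{theorem}

The two convergence hypotheses always hold along a subsequence, with $\zeta\notin\{0,1,\infty\}$. By \eqref{eq:kenyon}, the theorem therefore describes every local limit in the interior of the diamond.

The kernel $\R_{\omega,\zeta}$ has rank at most one, so probabilities are affine in $\tau$. The limit in (ii) is thus a mixture of the cases $\tau=\pm\frac12$. This alternative cannot be removed or narrowed.

\begin{proposition}\label{prop:sharp}
If $\zeta$ is a bound state of $\omega$, then every $\tau\in[-\frac12,\frac12]$ occurs in Theorem \ref{thm:local}(ii). For example, $-1$ is a bound state at an interface with $\alpha<1<\beta$.
\end{proposition}

\subsection{The Limit Shape and the Macroscopic Regions}
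For $j\ge N$, let $H_N(j,\xi)$ count the black vertices in the cells $(j,0),\dots,(j,\xi-1)$ that are matched to the right. Up to an affine change, this is the height function. We use the macroscopic coordinates $(x,y)=(j/n,\xi/N)\in(0,1)^2$.

\begin{theorem}\label{thm:shape}
Let $j_N\ge N$ and $j_N/n\to x<1$. Suppose that $N^{-1}\log p_{j_N}(z)\to\ell(z)$ for $z>0$, as is always the case along a subsequence. Then $\ell$ extends analytically to $\mathcal D$. For $0<y<1$ put
\[
U=(2-2x)\log|1-z|+\oRe\ell(z)-y\log|z|,\qquad \Xi_x(z)=\frac{(2-2x)z}{z-1}+z\ell'(z),
\]
where $z=e^{\rho+\ii\theta}$ and $U$ is extended to $\theta=\pi$ by its limit in $\theta$.
\begin{enumerate}[label=(\roman*)]
\item The problem $\min_\rho\max_{0\le\theta\le\pi}U$ has a unique solution $z=\zeta(x,y)$. Moreover, $\zeta_N(j_N,\xi_N)\to\zeta(x,y)$ whenever $\xi_N/N\to y$.
\item Let $z_0\neq0$ and $\oIm z_0\ge0$, and suppose that $\Xi_x$ is analytic near $z_0$. Then $\zeta(x,y)=z_0$ if and only if $\Xi_x(z_0)=y$ and, in case $z_0$ is real, $z_0\Xi_x'(z_0)\ge0$.
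\item In $L^1$,
\[
\frac1NH_N(j_N,\lfloor yN\rfloor)\longrightarrow\frac1\pi\int_0^y\arg\zeta(x,y')\,dy' .
\]
\end{enumerate}
\end{theorem}

The limit shape in a column thus depends only on the weights between that column and the center. In Section \ref{sec:examples} we compute $\ell$ for piecewise continuous profiles \eqref{eq:profile} and for stationary ergodic random environments. To state the answer for step functions, define
\[
\chi_\eps(z)=\frac{zr_\eps'(z)}{r_\eps(z)}=\frac{(\eps+\eps^{-1})(1+z)\sqrt z}{(1-z)\sqrt{z+\eps^2}\sqrt{z+\eps^{-2}}}.
\]

\begin{corollary}\label{cor:steps}
Take the weights \eqref{eq:profile}, where $\eps:[0,1]\to(0,1)$ is constant on each of finitely many intervals of positive length. Let $I_x$ be the open interval between $x$ and $\frac12$. Theorem \ref{thm:shape} applies to every $x\in(0,1)$, after reflection if $x<\frac12$, with
\[
\Xi_x(z)=\frac z{z-1}+\int_{I_x}\chi_{\eps(s)}(z)\,ds .
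\]
No bound states occur, so Theorem \ref{thm:local}(i) holds at every $(x,y)\in(0,1)^2$, interfaces included.

Suppose that $x\ne\frac12$ is not an interface, and let $\bar\eps=\max_{I_x}\eps$. Then the local limit is a Gibbs measure of \cite{KOS} for the two-periodic weight $\eps(x)$. It is
\begin{enumerate}[label=(\roman*)]
\item frozen if $\Xi_x(z)=y$ and $\Xi_x'(z)\ge0$ for some $z>0$;
\item smooth if $\Xi_x(z)=y$ and $\Xi_x'(z)\le0$ for some $z\in(-\bar\eps^{-2},-\bar\eps^2)$;
\item rough otherwise, which happens exactly when $\Xi_x(z)=y$ has a non-real solution.
\end{enumerate}
The arctic curves are the cases of equality $\Xi_x'(z)=0$ in (i) and (ii).
\end{corollary}

\begin{remark}
On the smaller side $x<t<\frac12$ of the $t$-split model,
\[
\Xi_x(z)=\frac z{z-1}+\Big(\frac12-t\Big)\chi_\beta(z)+(t-x)\chi_\alpha(z),\qquad\bar\eps=\max(\alpha,\beta).
\]
The equations $\Xi_x(z)=y$ and $\Xi_x'(z)=0$ are linear in $(x,y)$, so they parametrize the arctic curves by $z$. This is a description of the kind conjectured in \cite{S26}, stated in our normalization; we have not matched it term by term with the formula proposed there. As $\beta\to0$ we have $\chi_\beta\to(1+z)/(1-z)$. Then $\Xi_x$ becomes that of a two-periodic diamond rescaled by $2t$, consistent with the case proved in \cite{S26}.
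\end{remark}

\section{Derivation of the Kernel}

Let $\mathcal C$ be the set of zero-free analytic functions $m$ on $\mathcal D$ that are positive on $(0,\infty)$ and satisfy $0\le\arg m(z)\le\arg z$ for $\oIm z>0$. It is a convex cone containing $1$ and $z$. Put $v_j^\pm=(\mp m_j^\pm,1)^T$, so that $\Pi_j$ is the projection onto $v_j^-$ along $v_j^+$. The next lemma is proved in Section \ref{sec:weyl}.

\begin{lemma}\label{lem:weyl}
The limits \eqref{eq:weyl} exist and belong to $\mathcal C$. They depend continuously on $\omega$, locally uniformly in $\mathcal D$. There are $\lambda_j^\pm\in\mathcal C$ with
\begin{equation}\label{eq:lambda}
(1-z)M_jv_j^-=\lambda_j^-v_{j+1}^-,\qquad(1-z)M_j^{-1}v_{j+1}^+=\lambda_j^+v_j^+ .
\end{equation}
The matrix $G_{j,k}$ is analytic on all of $\mathcal D$, including $z=1$.
\end{lemma}

By \eqref{eq:lambda} we have $M_j\Pi_j=\Pi_{j+1}M_j$. It follows that both $F_{j,k}=G_{j,k}$ and $F_{j,k}=\one_{j>k}D_{j,k}$ satisfy
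\begin{equation}\label{eq:green}
B_jF_{j+1,k}-A_jF_{j,k}=\delta_{jk}I=F_{j,k-1}B_{k-1}-F_{j,k}A_k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Functions on a black column form the space $\mathcal B$ of pairs of polynomials of degree less than $N$. Functions on a white column form the space $\mathcal W$ of pairs of degrees at most $N$ and $N-1$. The matrices $A_k,B_k$ map $\mathcal B$ into $\mathcal W$. So \eqref{eq:Kaction} describes $\K:\mathcal B^{n+1}\to\mathcal W^n$ exactly, with no boundary corrections.

Let $g_l=\delta_{lk}z^\eta\mathbf e\in\mathcal W$, where $\mathbf e$ is a coordinate vector. Let $h$ be the Taylor polynomial of degree less than $N$ of $z^\eta G_{N,k}\mathbf e$ at $z=1$. For $0\le j\le n$ put
\[
f_j=z^\eta G_{j,k}\mathbf e+T_{j,N}\big(h-z^\eta G_{N,k}\mathbf e\big).
\]
By \eqref{eq:green}, $B_lf_{l+1}-A_lf_l=g_l$. The bracket vanishes to order $N$ at $z=1$, and $T_{j,N}$ has a pole of order at most $|j-N|\le N$. Hence every $f_j$ is analytic at $1$.

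We have $f_N=h\in\mathcal B$. If $f_l\in\mathcal B$, then $(1-z)f_{l+1}=\operatorname{adj}(B_l)(g_l+A_lf_l)$ is a pair of polynomials of degree at most $N$. It vanishes at $1$, so $f_{l+1}\in\mathcal B$. The same argument works from $l+1$ to $l$. Thus $f\in\mathcal B^{n+1}$ and $f=\K^{-1}g$.

It remains to extract coefficients. For $z$ outside $\gamma_1$,
\[
f_j=(\one_{j>k}-\one_{N>k})z^\eta D_{j,k}\mathbf e+T_{j,N}h,\qquad
h(z)=\frac1{2\pi\ii}\oint_{\gamma_1}\frac{(1-z)^N}{(1-w)^N}\,\frac{w^\eta G_{N,k}(w)\mathbf e}{z-w}\,dw .
\]
Insert $G_{N,k}=(\one_{N>k}I-\Pi_N)D_{N,k}$. The rational function $w^\eta(1-w)^{-N}D_{N,k}(w)\mathbf e$ has its only pole at $1$. It vanishes at infinity, because $T_{N,k+1}$ is bounded there and $w^\eta B_k^{-1}\mathbf e=O(w^{N-1})$. So the term with $\one_{N>k}$ contributes $\one_{N>k}z^\eta D_{N,k}(z)\mathbf e$ to $h$, and the two terms with $\one_{N>k}$ in $f_j$ cancel. Integrating against $z^{-\xi-1}$ over $\gamma_{0,1}$ gives \eqref{eq:kernel}.
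\end{proof}

\section{Local Asymptotics}

Constants $c,C>0$ may depend on $\kappa$, $\delta$ and fixed local coordinates, but not on $N$ or the environment. We need two more lemmas, also proved in Section \ref{sec:weyl}. Write $\Delta(z)=1/\cos(\frac12\arg z)$.

\begin{lemma}\label{lem:transfer}
Every nonzero entry of $(1-z)^{|j-N|}T_{j,N}$ is a polynomial of degree at most $|j-N|$ with all its zeros in $(-\infty,0]$. For $j\ge N$, the polynomial $p_j$ is monic of degree $j-N$, and $p_j(0)=\prod_{k=N}^{j-1}b_k/a_k$. Moreover, for $j\geq N$ and $z\in\mathcal D$ with $\log|z|$ bounded,
\[
\|\Pi_j\|\le C\Delta^3,\qquad\|T_{j,N}\|\le C\Delta^2\big|[T_{j,N}]_{22}\big|,\qquad\|T_{N,j}\Pi_j\|\le C\Delta^5\big|[T_{j,N}]_{22}\big|^{-1}.
\]
For fixed $z>0$, the ratio $p_j/\prod_{k=N}^{j-1}\lambda_k^-$ is bounded above and below.
\end{lemma}

\begin{lemma}\label{lem:real}
For $\zeta<0$ the limits defining $\K^{-1}_{\omega,\zeta}$ and $\mathcal R_j$ exist. The matrix $\mathcal R_j$ is real and nilpotent, and is nonzero for at most countably many $\zeta$. The two one-sided limits of $\K^{-1}_{\omega,\zeta'}$, as $\zeta'\to\zeta$ along the real axis, are $\K^{-1}_{\omega,\zeta}\pm\frac12\R_{\omega,\zeta}$. For every $\zeta\neq0,1$ with $\oIm\zeta\ge0$,
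\begin{equation}\label{eq:tails}
\zeta^{-s}\,\K^{-1}_{\omega,\zeta}(j,0;k,s)\longrightarrow\pm\tfrac12\R_{\omega,\zeta}(j,0;k,0)\qquad\text{as }s\to\pm\infty .
\end{equation}
\end{lemma}

\subsection{Preliminaries on the Saddle Function}

\begin{lemma}\label{lem:saddle}
Let $N\le j\le(2-\delta)N$ and $\delta N\le\xi\le(1-\delta)N$. For each $\rho$, the function \eqref{eq:u} is strictly concave in $\cos\theta$. Let $\vartheta(\rho)\in[0,\pi]$ be its maximizer and $V(\rho)$ its maximum. There is $L=L(\kappa,\delta)$ such that the following hold for $|\rho|\le L$.
\begin{enumerate}[label=(\roman*)]
\item $V$ is convex on $\mathbb R$, with a unique minimizer $\rho_0$. We have $|\rho_0|\le L-1$, $|\zeta_N-1|\ge c$ and $u(\pm L,0)\ge V(\rho_0)+N$.
\item $u(\rho,\theta)\le V(\rho)-cN|\theta-\vartheta(\rho)|^4$ and $V(\rho)\ge V(\rho_0)+cN|\rho-\rho_0|^4$.
\item $|\vartheta'|\le C\sin^{-4}\vartheta$ wherever $0<\vartheta<\pi$, and $|\vartheta(\rho)-\vartheta(\rho')|\le C|\rho-\rho'|^{1/5}$.
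\item Let $0<\sigma\le1$, and let $\hat\theta$ be the point of $[\sigma,\pi-\sigma]$ nearest to $\theta\in[0,\pi]$. Every polynomial $F$ of degree at most $N$ with only real zeros satisfies $|F(re^{\ii\theta})|\le e^{N\sigma^2}|F(re^{\ii\hat\theta})|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the zeros of $p_j$ as $-e^{\rho_l}$. Up to an affine function of $\rho$,
\begin{equation}\label{eq:cosh}
u=\frac{2N-j}2\log(\cosh\rho-\cos\theta)+\frac12\sum_l\log\big(\cosh(\rho-\rho_l)+\cos\theta\big).
\end{equation}
Each term is concave in $\cos\theta$. For bounded $\rho$, the first has second derivative at most $-cN$ in this variable. Since $|\cos\theta-\cos\theta'|\ge c|\theta-\theta'|^2$ on $[0,\pi]$, the first bound in (ii) follows.

Convexity of $V$ is Hadamard's three circles theorem. For $r>0$ we have $\max(p_j(0),r^{j-N})\le p_j(r)\le C^N(1+r)^N$. Hence $u(\rho,0)\ge\delta N|\rho|-CN$ for $|\rho|\ge1$, while $V(0)\le CN$. This gives $L$ and the bound on any minimizer $\rho_0$. The maximum principle gives $V(\rho_0)\ge\log p_j(0)-LN\ge-CN$. On the other hand $V(\rho_0)\le(2N-j)\log|1-\zeta_N|+CN$, so $|\zeta_N-1|\ge c$.

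We turn to the second bound in (ii), which also shows that $\rho_0$ is unique. By convexity we may assume that $s=|\rho-\rho_0|/4\le\pi/4$. Let $\tilde u$ be $u$ minus the affine function of $\rho$ that agrees with $V$ at $\rho_0$ and $\rho$. Let $O=(\rho_1,\vartheta(\rho_1))$, where $\rho_1=(\rho+\rho_0)/2$. Let $O'$ be obtained by moving $O$ a distance $s$ in the $\theta$-direction, toward the farther of $0$ and $\pi$.

On the disc of radius $2s$ about $O$, the function $\tilde u$ is subharmonic and nonpositive. On the disc of radius $s$ about $O'$, which lies inside it, $\tilde u$ is harmonic. Comparing area means gives $\tilde u(O')\ge4\tilde u(O)$. Therefore
\[
cNs^4\le\tilde u(O)-\tilde u(O')\le-3\tilde u(O)\le\tfrac32\big(V(\rho)-V(\rho_0)\big).
\]

For (iii), note that $\vartheta$ is continuous because the maximizer is unique. At an interior maximizer, $u_\theta=0$ and $u_{\theta\theta}\le-cN\sin^2\theta$. From \eqref{eq:cosh}, $|u_{\rho\theta}|\le N\sin^{-2}\theta$. The implicit function theorem now bounds $\vartheta'$. It follows that $\int_0^{\vartheta(\rho)}\sin^4\theta\,d\theta$ is $C$-Lipschitz in $\rho$, which gives the H\"older bound.

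For (iv), the squared modulus of a linear factor of $F$ is either independent of $\theta$ or proportional to $b\pm\cos\theta$ with $b\ge1$. Replacing $\theta$ by $\hat\theta$ multiplies it by at least $(1+\cos\sigma)/2\ge e^{-2\sigma^2}$.
\end{proof}

\subsection{Deformation of the Contours}
We now work in the setting of Theorem \ref{thm:local}, with $u$ taken at $(j_N,\xi_N)$. Write $\omega_N$ for the shifted environment, and let hats refer to Lemma \ref{lem:saddle}(iv) with $\sigma=1/N$. Let $\Gamma$ be the boundary of
\[
\{e^{\rho+\ii\theta}:|\rho|<L,\ |\theta|<\hat\vartheta(\rho)\}.
\]
It lies in $\mathcal D$ and encircles $1$. It meets the circle $|z|=e^{\rho_0}$ only at $\hat\zeta_N=e^{\rho_0+\ii\hat\vartheta(\rho_0)}$ and its conjugate.

In \eqref{eq:kernel}, enlarge $\gamma_{0,1}$ and deform $\gamma_1$ to $\Gamma$. Then shrink the $z$-contour of the double integral to that circle. Since $(1-z)^NT_{j,N}$ is a polynomial, the only pole crossed is $z=w$. Its residue is $w^{\eta-\xi-1}\Pi_jD_{j,k}(w)$, integrated over the part of $\Gamma$ outside the circle. Because $G_{j,k}$ is analytic at $1$, this term and the single integral add up to \eqref{eq:limitkernel}. Thus
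\begin{equation}\label{eq:split}
X_N=\K^{-1}_{\omega_N,\hat\zeta_N}-E_N,
\end{equation}
where $E_N$ is the double integral over the new contours.

Let $\Sh$ and $\Sh'$ act on kernels by the substitutions $\xi\mapsto\xi-1$ and $\eta\mapsto\eta+1$. In $E_N$ they multiply the integrand by $z$ and $w$, respectively. In \eqref{eq:limitkernel} both multiply it by $z$. For an integer $\nu\ge2$ put
\[
q_N(z)=(z-\hat\zeta_N)^\nu\big(z-\overline{\hat\zeta_N}\big)^\nu .
\]

\begin{lemma}\label{lem:localize}
If $\zeta\notin\mathbb R$, then $E_N\to0$ pointwise. In general, for each pair of columns $(j,k)$ and all sufficiently large $\nu$, the kernels $q_N(\Sh)E_N$ and $q_N(\Sh')E_N$ tend to $0$ pointwise on that pair.
\end{lemma}

\begin{proof}
Factor $T_{j_N+j,N}=T_{j_N+j,j_N}T_{j_N,N}$ and $\Pi_ND_{N,j_N+k}=T_{N,j_N}\Pi_{j_N}D_{j_N,j_N+k}$. Apply Lemma \ref{lem:saddle}(iv) to the entries of $(1-z)^NT_{j_N+j,N}$, and then apply Lemma \ref{lem:transfer}. The integrand of $E_N$ is at most
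\[
C\,\frac{\Delta(\hat z)^2\Delta(w)^5}{|1-\hat z|^{|j|}\,|1-w|^{|k|+1}}\cdot\frac{e^{u(\hat z)-u(w)}}{|z-w|}.
\]
The first fraction is at most $CN^{|j|+|k|+8}$. The slope of $\hat\vartheta$ is $O(N^4)$, so $\iint|dz||dw|/|z-w|=O(N^4)$.

By Lemma \ref{lem:saddle}(ii) and (iv), $u(w)\ge V(\log|w|)-1$ on the two graphs that make up $\Gamma$. On its two closing arcs, concavity and Lemma \ref{lem:saddle}(i) give $u(w)\ge V(\rho_0)+N-1$. Hence $u(\hat z)-u(w)\le1$ everywhere. By Lemma \ref{lem:saddle}(ii), $u(\hat z)-u(w)\le-cN^{1/5}$ unless
\begin{equation}\label{eq:near}
\big||\arg z|-\theta_0\big|\le N^{-1/5}\quad\text{and}\quad\big|\log|w|-\rho_0\big|\le N^{-1/5}.
\end{equation}
So only the region \eqref{eq:near} matters. There, by Lemma \ref{lem:saddle}(iii), each of $z$ and $w$ is within $CN^{-1/25}$ of $\hat\zeta_N$ or its conjugate. Thus $q_N(z)$ and $q_N(w)$ are $O(N^{-\nu/25})$, which proves the second claim.

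If $\zeta\notin\mathbb R$, then in the region \eqref{eq:near} the first fraction and the slope of $\hat\vartheta$ are bounded. The contribution of this region is then $O(N^{-1/5}\log N)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
By Lemma \ref{lem:weyl}, $\K^{-1}_{\omega_N,\hat\zeta_N}\to\K^{-1}_{\omega,\zeta}$ whenever $\zeta$ is not negative. So \eqref{eq:split} and Lemma \ref{lem:localize} prove the theorem for non-real $\zeta$.

Let $\zeta$ be real, and write $Y=\K^{-1}_{\omega,\zeta}$, $\R=\R_{\omega,\zeta}$ and $Z_N=X_N-Y$.

\subsubsection{Step 1: approximate recurrences}
We claim that on each pair of columns, for large $\nu$,
\begin{equation}\label{eq:rec}
q_N(\Sh)Z_N\to0,\qquad q_N(\Sh')Z_N\to0 .
\end{equation}
For $\zeta>0$ this follows from what was just said. For $\zeta<0$, insert $q_N(z)$ in \eqref{eq:limitkernel} for $(\omega_N,\hat\zeta_N)$. On the arc $|\varphi|<\arg\hat\zeta_N$ we have $|q_N|\le C(\pi-|\varphi|)^{2\nu}$, and $\|G_{j,k}\|\le C(\pi-|\varphi|)^{-3}$ by Lemma \ref{lem:transfer}. Dominated convergence shows that $q_N(\Sh)\K^{-1}_{\omega_N,\hat\zeta_N}\to(\Sh-\zeta)^{2\nu}Y$. This is also the limit of $q_N(\Sh)Y$, and the same holds for $\Sh'$. Now \eqref{eq:rec} follows from Lemma \ref{lem:localize}.

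\subsubsection{Step 2: boundedness}
Consider the pair of columns $(0,0)$. Up to vertical translation, four edges $e=\ww_e\bb_e$ join these columns, one for each entry of a $2\times2$ block. Write $e+\xi$ for the translate by $\xi$ cells. For a kernel $X$ put
\[
X^e(\xi,\eta)=\zeta^{\xi-\eta}X(\bb_e+\xi,\ww_e+\eta).
\]
By \eqref{eq:kenyon}, the quantity $\K(e)^2X_N^e(\xi,\eta)X_N^e(\eta,\xi)$ is minus a covariance of two indicators if $\xi\ne\eta$, and a squared probability if $\xi=\eta$. Hence
\begin{equation}\label{eq:apriori}
|X_N^e(\xi,\eta)\,X_N^e(\eta,\xi)|\le\kappa^{-2}.
\end{equation}
The function $Y^e$ is bounded, by \eqref{eq:tails}.

By \eqref{eq:rec}, $Z_N^e$ satisfies in each variable a linear recurrence of order $2\nu$, up to errors tending to $0$. The coefficients converge to those of the $2\nu$-th difference operator. Let $\mu_N$ be the maximum of $|Z_N^e|$ on $\{0,\dots,2\nu-1\}^2$. The recurrences give $Z_N^e(\xi,\eta)=O(1+\mu_N)$ for each fixed $(\xi,\eta)$.

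Suppose that $\mu_N\to\infty$ along a subsequence. Along a further subsequence, $Z_N^e/\mu_N$ converges to a nonzero function $\mathcal P$ whose $2\nu$-th differences vanish in both variables. So $\mathcal P$ is a polynomial. But \eqref{eq:apriori} forces $\mathcal P(\xi,\eta)\mathcal P(\eta,\xi)\equiv0$, a contradiction.

Hence $\mu_N$ is bounded, and every subsequential limit of $Z_N^e$ is a polynomial $\mathcal P$. If $\mathcal P$ were not constant, there would be an integer ray along which both $|\mathcal P(\xi,\eta)|$ and $|\mathcal P(\eta,\xi)|$ tend to infinity. This also contradicts \eqref{eq:apriori}. We may therefore pass to a subsequence along which, on the columns $(0,0)$,
\[
Z_N\to Z,\qquad Z(0,\xi;0,\eta)=\zeta^{\eta-\xi}Z_0
\]
for a real $2\times2$ matrix $Z_0$.

\subsubsection{Step 3: positivity}
Along this subsequence the dimers between the two columns converge in law. The limit is given by \eqref{eq:kenyon} with kernel $Y+Z$, so it is stationary under vertical translation. Let $e,f$ be two of the four edges. By \eqref{eq:tails}, as $s\to\infty$,
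\[
\Cov(\one_e,\one_{f+s})\to\Sigma(e,f)=-\K(e)\K(f)\,\big(Z+\tfrac12\R\big)(\bb_e,\ww_f)\,\big(Z-\tfrac12\R\big)(\bb_f,\ww_e).
\]
By the mean ergodic theorem, $\Sigma$ is the covariance matrix of the four limiting edge densities. It is therefore symmetric, with nonnegative diagonal.

Let $R_0=\R(0,0;0,0)$. Nonnegativity of the diagonal says that $|Z_0|\le\frac12|R_0|$ entrywise. Symmetry says that
\[
\R(\bb_e,\ww_f)Z(\bb_f,\ww_e)=Z(\bb_e,\ww_f)\R(\bb_f,\ww_e).
\]
As $e$ and $f$ vary, the two entries of the block that appear here run over all pairs of entries. So $Z_0$ and $R_0$ are linearly dependent. Together, the two facts give $Z_0=\tau R_0$ with $|\tau|\le\frac12$.

\subsubsection{Step 4: the other columns}
Let $Z_N'=X_N-Y-\tau\R$. It satisfies \eqref{eq:rec}, because $(\Sh-\zeta)\R=(\Sh'-\zeta)\R=0$. It tends to $0$ on the columns $(0,0)$. By \eqref{eq:green}, $Y+\tau\R$ is a two-sided inverse of the infinite Kasteleyn matrix of $\omega$.

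Suppose that $Z_N'\to0$ on the columns $(j,k)$. Since $\K\K^{-1}=I$ and $\omega_N\to\omega$, we get $B_j(\Sh)Z_N'\to0$ on $(j+1,k)$, with $B_j$ taken in $\omega_N$. Multiplying by the adjugate gives $(1-\Sh)Z_N'\to0$ there. Divide $q_N(z)$ by $1-z$ with remainder and use \eqref{eq:rec}. This gives $q_N(1)Z_N'\to0$. As $q_N(1)\to(1-\zeta)^{2\nu}\ne0$, we conclude that $Z_N'\to0$ on $(j+1,k)$.

The pair $(j-1,k)$ is handled in the same way. The pairs $(j,k\pm1)$ are handled with $\K^{-1}\K=I$ and $\Sh'$. So every subsequence has a further subsequence along which $X_N\to Y+\tau\R$ everywhere. This proves (i) and (ii). \qed

\subsection{Proof of Proposition \ref{prop:sharp}}
Center $\omega$ at column $N$ for every $N$, and take $j_N=N$. Then $p_N=1$ and $\zeta_N(N,\xi)=-\xi/(N-\xi)$. Choose one of the four edges $e$ with $\R(\bb_e,\ww_e)\ne0$, and let $\pi_N(\xi)$ be the probability of $e+\xi$. All local limits are vertically stationary. Hence $\pi_N(\xi+1)-\pi_N(\xi)\to0$, uniformly for $\xi/N$ in compact subsets of $(0,1)$.

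Let $\zeta=-y_0/(1-y_0)$. There are $y$ arbitrarily close to $y_0$, on either side, that do not correspond to bound states. For such $y$, the sequence $\pi_N(\lfloor yN\rfloor)$ converges. By Lemma \ref{lem:real} its limit is close to the value for $\tau=\frac12$ on one side and for $\tau=-\frac12$ on the other. Since $\pi_N$ has increments $o(1)$, a diagonal argument gives $\xi_N$ with $\xi_N/N\to y_0$ that realizes any prescribed $\tau$.

At an interface with $\alpha<1<\beta$, formula \eqref{eq:mper} shows that $m^-$ and $m^+$ both vanish at $-1$. So $1/(m^-+m^+)$ has a pole there. \qed

\section{The Limit Shape}

\subsection{Proof of Theorem \ref{thm:shape}}
The functions $N^{-1}\log p_{j_N}$ have imaginary part at most $\pi$ in modulus on $\mathcal D$, and they are bounded at $1$. They form a normal family. This gives the statement on subsequences, and locally uniform convergence to $\ell$ on $\mathcal D$.

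(i) Let $\xi_N/N\to y$. Then $u/N\to U$ locally uniformly for $0<\theta<\pi$, so $U$ is concave in $\cos\theta$. By Lemma \ref{lem:saddle}(iv) with small fixed $\sigma$, we also have $V/N\to V_\infty=\max_\theta U$ locally uniformly. The bounds in Lemma \ref{lem:saddle}(ii) and (iii) pass to the limit. They show that any limit point of $(\rho_0,\theta_0)$ consists of the unique minimizer of $V_\infty$ and the unique maximizer of $U$ on that circle. They also show that the maximizer is continuous in $\rho$.

(ii) Write $z_0=e^{\rho+\ii\theta}$. Near $z_0$ we have $U_\rho-\ii U_\theta=\Xi_x-y$. By concavity in $\cos\theta$, an angle $\theta\in(0,\pi)$ is the maximizer exactly when $U_\theta=0$. An angle $\theta\in\{0,\pi\}$ is the maximizer exactly when $U_{\theta\theta}=-z_0\Xi_x'(z_0)\le0$. In either case the envelope theorem gives $V_\infty'(\rho)=U_\rho$. Since $V_\infty$ is convex, (ii) follows.

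(iii) We may pass to a subsequence along which the shifted environments converge to some $\omega$. Let $n_\xi\in\{0,1,2\}$ count the vertices of the cell $(j_N,\xi)$ that are matched to the right. Consider a local limit at height $y'$, given by Theorem \ref{thm:local}, and write $\zeta(x,y')=\zeta=re^{\ii\theta}$.

Sum \eqref{eq:kenyon} over right neighbors and use $-G_{0,0}A_0=\Pi_0$. This shows that the vertices matched to the right form a determinantal process with block kernel
\[
\mathcal K(\xi,\eta)=\frac1{2\pi}\int_{-\theta}^{\theta}z^{\eta-\xi}\Pi_0(z)\,d\varphi+\tau\zeta^{\eta-\xi-1}\mathcal R_0,\qquad z=re^{\ii\varphi}.
\]
Since $\tr\Pi_0=1$ and $\tr\mathcal R_0=0$, each $n_\xi$ has mean $\theta/\pi$. By \eqref{eq:tails}, as $s\to\infty$ and uniformly in $\tau$,
\[
\Cov(n_0,n_s)=-\tr\mathcal K(0,s)\mathcal K(s,0)\to\big(\tfrac14-\tau^2\big)\zeta^{-2}\tr\mathcal R_0^2=0 .
\]
Therefore, for each $y'\in(0,1)$,
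\[
d_P(y')=\limsup_{N\to\infty}\mathbb E\Big|\frac1P\sum_{s=1}^Pn_{\lfloor y'N\rfloor+s}-\frac{\arg\zeta(x,y')}\pi\Big|\longrightarrow0\qquad\text{as }P\to\infty .
\]
Up to $O(P/N)$, the quantity $H_N(j_N,\lfloor yN\rfloor)/N$ is the integral of these block averages over $y'\in(0,y)$. By Fatou's lemma, the limit superior of the $L^1$ error in (iii) is at most $\int_0^yd_P(y')\,dy'$. Since $d_P\le2$, this tends to $0$ as $P\to\infty$. \qed

\subsection{Profiles and Random Environments}\label{sec:examples}
By Lemma \ref{lem:transfer}, for $z>0$,
\[
\ell(z)=\lim_{N\to\infty}\frac1N\sum_{k=N}^{j_N-1}\log\lambda_k^-(z).
\]
The summand is a continuous function of the environment shifted by $k$.

First take a bounded stationary ergodic environment, centered at column $N$. Birkhoff's theorem gives $\ell=(2x-1)\,\mathbb E\log\lambda_0^-$ almost surely. So the limit shape exists and is deterministic.

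Next take a piecewise continuous profile \eqref{eq:profile}. Around all but $o(N)$ columns the environment is close to a two-periodic one, and in a two-periodic environment $\lambda_0^-\lambda_1^-=(1-z)^2r_\eps$. Hence
\begin{equation}\label{eq:ell}
\ell(z)=\int_{1/2}^x\log\big((1-z)^2r_{\eps(s)}(z)\big)\,ds .
\end{equation}

\subsection{Proof of Corollary \ref{cor:steps}}
The formula for $\Xi_x$ follows from \eqref{eq:ell}. It also holds for $x<\frac12$, since reflection reverses the profile and shifts the parity of the columns.

\subsubsection{Absence of bound states}
Up to a shift, every local environment has $m_0^-$ and $m_0^+$ given by \eqref{eq:mper}, with parameters $\eps_-,\eps_+\in(0,1)$. At $-1$, the function $m_0^-$ has a zero and $m_0^+$ has a pole, so $\Pi_0$ is bounded there.

At any other negative point both functions have finite boundary values. So $\Pi_0$ can be unbounded only where $m_0^-+m_0^+=0$. If $\eps_-=\eps_+$, this sum is $2\varrho_{\eps_+}/(1+z)$. It vanishes only like a square root, so $\mathcal R_0=0$. If $\eps_-\ne\eps_+$, a zero of the sum gives a common root of \eqref{eq:quadratic} for two values of $\eps$. Then $2m=1+z$ and $m^2=z$, which forces $z=1$. So there are no bound states.

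\subsubsection{Location of the saddle point}
Let $x\neq\frac12$ and $z_0<0$, and let $z\to z_0$ along the upper half of the circle through $z_0$. The formula for $\chi_\eps$ shows that $\oIm\chi_\eps(z)\to0$ if $z_0\in(-\eps^{-2},-\eps^2)$. Otherwise $\liminf\oIm\chi_\eps(z)>0$.

So if $z_0\notin(-\bar\eps^{-2},-\bar\eps^2)$, then $U_\theta=-\oIm\Xi_x<0$ for $\theta$ near $\pi$. Hence $\zeta(x,y)\ne z_0$. On the interval $(-\bar\eps^{-2},-\bar\eps^2)$ the function $\Xi_x$ is analytic. By Theorem \ref{thm:shape}(ii), the three cases of the corollary are therefore $\zeta>0$, $\zeta<0$ and $\zeta\notin\mathbb R$.

If $\Xi_x'(\zeta)\ne0$ at a real $\zeta$, the same case persists at nearby points, by the implicit function theorem. If $\Xi_x'(\zeta)=0$, then $\Xi_x$ takes real values at non-real points arbitrarily near $\zeta$, so there are points of the third kind nearby. This gives the arctic curves.

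\subsubsection{Identification of the phases}
Let $\eps=\eps(x)\le\bar\eps$. The kernels of \cite{KOS} are the Fourier coefficients of the inverse symbol of $\K$ on tori $|z|=r$, $|\lambda|=R$. Here $\lambda$ is the multiplier for a shift by two columns. For fixed $z$, the $\lambda$-integral is the solution of \eqref{eq:green} whose growth matches $R$. This is $G_{j,k}$ if $|r_\eps(z)|^{-1}<R<|r_\eps(z)|$, and $\one_{j>k}D_{j,k}$ if $R>|r_\eps(z)|$.

On a circle, $|r_\eps|$ exceeds $1$ and decreases strictly as $\arg z$ runs over $(0,\pi)$. The decrease follows from \eqref{eq:ell}, because the polynomials $p_j$ have negative zeros. So \eqref{eq:limitkernel} is the kernel for the torus through $(\zeta,r_\eps(\zeta))$.

For non-real $\zeta$ this torus meets the spectral curve at a non-real point, and the measure is rough. For $\zeta\in(-\eps^{-2},-\eps^2)$ the kernel is the integral of $z^{\eta-\xi}G_{j,k}$ over a full circle, near which $G_{j,k}$ is analytic. We may move this circle to $|z|=1$ and take $R=1$. That torus avoids the spectral curve, and the measure is the smooth one. For $\zeta>0$, expanding $B_k^{-1}$ shows that every white vertex is matched to the northeast if $\zeta<1$, and to the southeast if $\zeta>1$. The measure is then frozen. \qed

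\section{Analysis of the Weyl Functions}\label{sec:weyl}

Put
\[
\A_c=\begin{pmatrix}c&z\\1&c^{-1}\end{pmatrix},\qquad J=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
Then $\A_c(m,1)^T=(m+c^{-1})(\Lambda_c(m),1)^T$, and
\begin{equation}\label{eq:factor}
(1-z)M_k=\A_{1/b_k}\A_{a_k},\qquad(1-z)JM_k^{-1}J=\A_{1/a_k}\A_{b_k}.
\end{equation}
For $m\in\mathcal C$ and $\oIm z>0$ we have $0\le\arg(m+c^{-1})\le\arg m\le\arg(cm+z)\le\arg z$. So $\Lambda_c$ maps $\mathcal C\cup\{0,\infty\}$ into $\mathcal C$. The image always takes the value $c$ at $z=1$.

For $m\in\mathcal C$, the function $m/\sqrt z$ has positive real part. The Schwarz lemma in the variable $\sqrt z$ gives
\begin{equation}\label{eq:schwarz}
\Big|\frac{m(z)}{m(1)\sqrt z}\Big|^{\pm1}\le\frac{1+|z|}{\oRe\sqrt z}=\frac{1+|z|}{\sqrt{|z|}}\,\Delta(z).
\end{equation}

\subsection{Proof of Lemma \ref{lem:weyl}}
We have
\[
\Lambda_c(m)-\Lambda_c(m')=\frac{(1-z)(m-m')}{(m+c^{-1})(m'+c^{-1})}.
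\]
So each Taylor coefficient at $1$ of the approximants in \eqref{eq:weyl} is eventually constant. It depends continuously on finitely many parameters. By \eqref{eq:schwarz} the approximants form a normal family with zero-free limits. This proves convergence, membership in $\mathcal C$ and continuity in $\omega$. Equation \eqref{eq:lambda} follows from \eqref{eq:factor}, with
\[
\lambda_j^-=(a_j+b_j)m_j^-+z+b_j/a_j,\qquad\lambda_j^+=(a_j+b_j)m_{j+1}^++z+a_j/b_j .
\]

The rows of $\Pi_k$ are multiples of $(1,m_k^+)$. At $z=1$ this is $(1,a_k^{-1})$, which annihilates $\operatorname{adj}A_k(1)$. So $G_{k,k}=-\Pi_kA_k^{-1}$ is analytic at $1$. Likewise, the rows of $I-\Pi_{k+1}$ are multiples of $(-1,m_{k+1}^-)$. At $z=1$ this is $(-1,b_k^{-1})$, which annihilates $\operatorname{adj}B_k(1)$. So $G_{k+1,k}$ is analytic at $1$.

The columns of these two matrices are multiples of $v_k^-$ and $v_{k+1}^+$, respectively. By \eqref{eq:lambda}, moving left from the first or right from the second introduces only the analytic factors $(1-z)/\lambda_l^\pm$. \qed

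\subsection{Proof of Lemma \ref{lem:transfer}}
The bound on $\Pi_j$ follows from \eqref{eq:schwarz}, applied to $m_j^\pm$ and to their sum. This also settles the case $j=N$.

Let $j>N$ and write $T=T_{j,N}$. By \eqref{eq:factor}, $(1-z)^{j-N}T$ is a product of matrices $\A_c$. Apply it to the two coordinate vectors. We find that its entries have no zeros in $\mathcal D$, and that $T_{11}/T_{21}$ and $T_{12}/T_{22}$ belong to $\mathcal C$. The same argument applies to
\[
JT^{-1}J=\begin{pmatrix}T_{22}&T_{12}\\T_{21}&T_{11}\end{pmatrix}.
\]
This gives $T_{22}/T_{21}\in\mathcal C$, and also gives the statement on zeros for columns left of the center. The three ratios take values in $[\kappa,\kappa^{-1}]$ at $z=1$, so \eqref{eq:schwarz} gives the bound on $\|T\|$. The degrees, and the extreme coefficients of $p_j$, can be read off from \eqref{eq:M}.

Finally, $Tv_N^-=\lambda v_j^-$, where
\[
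\lambda=T_{21}\big(m_N^-+T_{22}/T_{21}\big)=(1-z)^{N-j}\prod_{k=N}^{j-1}\lambda_k^- .
\]
The bracket belongs to $\mathcal C$, so $|\lambda/T_{22}|^{\pm1}\le C\Delta^2$. The last two claims follow, since $T_{N,j}\Pi_j=\lambda^{-1}v_N^-(1,m_j^+)/(m_j^-+m_j^+)$. \qed

\subsection{Proof of Lemma \ref{lem:real}}
If $\zeta$ is not negative, \eqref{eq:tails} is the Riemann--Lebesgue lemma. Let $\zeta<0$. The functions
\[
-\frac1{m_j^-+m_j^+}\qquad\text{and}\qquad\frac{(m_j^--b)(m_j^++b)}{m_j^-+m_j^+}\quad(b\in\mathbb R)
\]
have nonnegative imaginary part in the upper half plane. For the second, note that its reciprocal is $(m_j^--b)^{-1}+(m_j^++b)^{-1}$. The entries of $\Pi_j$ are real linear combinations of these functions and a constant.

By the Nevanlinna representation, the limit $\mathcal R_j$ exists. It is the mass at $\zeta$ of a real matrix-valued measure, so it vanishes for all but countably many $\zeta$. It is nilpotent because $\tr\Pi_j=1$ and $\det\Pi_j=0$.

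Since $D_{j,k}$ is analytic on the negative axis, we can also write
\[
G_{j,k}(z)=\int\frac{d\mu(x)}{z-x}+\text{a function analytic near }\zeta .
\]
Here $\mu$ is a finite matrix-valued measure on a small interval around $\zeta$, and $\mu(\{\zeta\})=\zeta\,\R_{\omega,\zeta}(j,0;k,0)$. The second term is bounded on the circle $|z|=|\zeta|$, so its Fourier coefficients tend to $0$.

For the first term, consider $\frac1{2\pi}\int_{-\theta}^\theta(z/\zeta)^s(z-x)^{-1}\,d\varphi$ on this circle. For fixed $s$ it is bounded uniformly in $x$ and $\theta$, because the integral of $dz/(z-x)$ over a symmetric arc is $\ii$ times an angle. As $\theta\uparrow\pi$ it converges to
\[
\frac{(x/\zeta)^s}{x}\Big(\one_{|x|<|\zeta|}+\tfrac12\one_{x=\zeta}-\one_{s\le0}\Big).
\]
This limit is bounded uniformly in $s$ and $x$. As $s\to\pm\infty$ it tends to $\pm\one_{x=\zeta}/(2\zeta)$. Dominated convergence now gives the existence of $\K^{-1}_{\omega,\zeta}$, its one-sided limits in $\zeta$, and \eqref{eq:tails}. \qed

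\begin{thebibliography}{99}
\bibitem{ABPW} A. Aggarwal, A. Borodin, L. Petrov and M. Wheeler, \emph{Free fermion six vertex model: symmetric functions and random domino tilings}, arXiv:2109.06718.
\bibitem{Ber} T. Berggren, \emph{Domino tilings of the Aztec diamond with doubly periodic weightings}, Ann. Probab. 49 (2021); arXiv:1911.01250.
\bibitem{BB} T. Berggren and A. Borodin, \emph{Geometry of the doubly periodic Aztec dimer model}, arXiv:2306.07482.
\bibitem{BD} T. Berggren and M. Duits, \emph{Correlation functions for determinantal processes defined by infinite block Toeplitz minors}, Adv. Math. 356 (2019).
\bibitem{Bia} P. Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. 46 (1997).
\bibitem{BdT} C. Boutillier and B. de Tili\`ere, \emph{Fock's dimer model on the Aztec diamond}, arXiv:2405.20284.
\bibitem{BPZ} A. Bufetov, L. Petrov and P. Zografos, \emph{Domino tilings of the Aztec diamond in random environment and Schur generating functions}, arXiv:2507.08560.
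\bibitem{CJ} S. Chhita and K. Johansson, \emph{Domino statistics of the two-periodic Aztec diamond}, Adv. Math. 294 (2016).
\bibitem{CY} S. Chhita and B. Young, \emph{Coupling functions for domino tilings of Aztec diamonds}, Adv. Math. 259 (2014).
\bibitem{DK} M. Duits and A. B. J. Kuijlaars, \emph{The two-periodic Aztec diamond and matrix valued orthogonal polynomials}, J. Eur. Math. Soc. 23 (2021).
\bibitem{EKLP} N. Elkies, G. Kuperberg, M. Larsen and J. Propp, \emph{Alternating-sign matrices and domino tilings I, II}, J. Algebraic Combin. 1 (1992).
\bibitem{JPS} W. Jockusch, J. Propp and P. Shor, \emph{Random domino tilings and the arctic circle theorem}, arXiv:math/9801068.
\bibitem{Ken} R. Kenyon, \emph{Local statistics of lattice dimers}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997).
\bibitem{KOS} R. Kenyon, A. Okounkov and S. Sheffield, \emph{Dimers and amoebae}, Ann. of Math. 163 (2006).
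\bibitem{MT} Q. Moulard and F. Toninelli, \emph{Dimers with layered disorder}, preprint (2025).
\bibitem{OR} A. Okounkov and N. Reshetikhin, \emph{Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram}, J. Amer. Math. Soc. 16 (2003).
\bibitem{Pet} L. Petrov, \emph{Asymptotics of random lozenge tilings via Gelfand--Tsetlin schemes}, arXiv:1202.3901.
\bibitem{S25} M. Shea, \emph{Split two-periodic Aztec diamond}, arXiv:2502.18349.
\bibitem{S26} M. Shea, \emph{The $t$-split two-periodic Aztec diamond model}, arXiv:2606.19507.
\bibitem{Tes} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Amer. Math. Soc., 2000.
\end{thebibliography}

\end{document}
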